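# Nonlinear transverse instability of periodic and generalized solitary waves for the fifth-order KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus and Wahlén proved that small generalized solitary waves of the Kawahara equation are transversely spectrally unstable, and left nonlinear instability open. We prove nonlinear instability, on the plane and on wide cylinders, by constructing exact solutions that converge to the wave in every Sobolev norm as $t\to-\infty$. The construction applies to spectrally unstable waves of any amplitude. We also prove spectral instability at any amplitude, provided no harmonic of the periodic tail vanishes. Finally, we find the sharp growth rate of the small periodic waves.

## 1. Introduction and results

In a frame moving with speed $c$, the fifth-order Kadomtsev–Petviashvili (KP) equation reads
$$\partial_t\partial_xu=\partial_x^2\big(Mu+\tfrac12u^2\big)+\partial_y^2u,\qquad M=\partial_x^4+\partial_x^2-c. \tag{1}$$
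A *line wave* is a real function $U(x)$, bounded with all its derivatives, such that $MU+\frac12U^2$ is constant. For a line wave $\varphi$ of period $T=2\pi/k$ we write $\varphi=\sum_n\hat\varphi_ne^{inkx}$. We say that $U$ *has tail* $\varphi$ if, for some $\tau_\pm\in\mathbb R$ and $\kappa>0$,
$$|U(x)-\varphi(x+\tau_\pm)|\le Ce^{-\kappa|x|}\qquad(\pm x\ge0).$$
By interpolation, the derivatives then converge exponentially too. This class contains the periodic waves and the generalized solitary waves.

Put $D=-i\partial_x$, $m(\xi)=\xi^4-\xi^2-c$ and $\omega(\xi,\eta)=\xi m(\xi)+\eta^2/\xi$. The linearization about $U$ at transverse frequency $\eta$ is
$$A_\eta=i\omega(D,\eta)+\partial_x(U\,\cdot).$$
It acts in $L^2(\mathbb R)$, with the domain of $\omega(D,\eta)$. Its eigenvalue equation is
$$\partial_x^2(M+U)\psi-\lambda\psi'-\eta^2\psi=0. \tag{2}$$
The *growth rate* of $U$ is
$$g(U)=\sup\big(\{0\}\cup\{\operatorname{Re}\lambda:\lambda\in\operatorname{spec}A_\eta,\ \eta\in\mathbb R\}\big).$$

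### Previous results

For small $a,c$ there are periodic waves $\varphi_{a,c}$ with wavenumber $k=k_{a,c}$ near $1$. Their Fourier coefficients satisfy
$$\hat\varphi_{\pm1}=\tfrac12ac,\qquad \sum_{n\ne\pm1}(1+|n|)|\hat\varphi_n|=O(a^2|c|). \tag{3}$$
For $c>0$ and $|a|$ above an exponentially small threshold, there are generalized solitary waves $u_{a,c}$ with tail $\varphi_{a,c}$. See [7, Propositions 2.1 and 2.2], based on work of Haragus–Lombardi–Scheel and Lombardi.

Haragus and Wahlén [7] proved that $g(\varphi_{a,c})>0$ and $g(u_{a,c})>0$ for small $a,c$ with $ac\neq 0$. They left nonlinear instability open, noting that the instability is due to essential spectrum even for perturbations periodic in $y$. To my knowledge, theirs is the best existing result for these waves.

Related spectral results cover small periodic waves of KP equations with monotone dispersion [1, 4] and small periodic water waves [6]. In contrast, the periodic waves of KP-II are spectrally stable [5].

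On the nonlinear side, Rousset and Tzvetkov [12] proved instability of the KP-I line soliton by Grenier's method [2]. Jin, Liao and Lin [9] proved nonlinear modulational instability of one-dimensional periodic waves, including $L^2$ instability under localized perturbations. Shatah and Zeng [15] construct unstable manifolds for quasilinear equations under a spectral gap assumption. Shao and Yang [14] treat continuous spectrum without a gap for the uniform capillary jet, where the linearization has constant coefficients. These results do not settle the question in [7].

### New results

Let $X$ denote $\mathbb R^2$ or the cylinder $\mathbb R\times(\mathbb R/\ell\mathbb Z)$. For a bounded open rectangle $\mathcal R=I\times I'$, let
$$d_{\mathcal R}(u)=\inf_{f\in L^2(I)}\|u(x,y)-f(x)\|_{L^2(\mathcal R)} .$$
This is the local distance from $u$ to the set of all $y$-independent functions.

**Theorem 1 (nonlinear instability).** *Let $U$ be a line wave of any amplitude with tail $\varphi$. Then $g(U)\ge g(\varphi)$. Suppose that $0<\sigma<g(U)$, and fix any rectangle $\mathcal R$. On $X=\mathbb R^2$, and on every cylinder with $\ell$ sufficiently large, equation (1) has a real solution $u$, defined for all $t\le0$, such that*
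$$\|u(t)-U\|_{H^s(X)}\le C_se^{\sigma t}\quad(t\le0,\ s\ge0),\qquad \varepsilon_0:=d_{\mathcal R}(u(0))>0 .$$

*Consequently, for every $s$ and every $\delta\in(0,1)$, some perturbation of $H^s$ norm at most $\delta$ evolves into a state with $d_{\mathcal R}=\varepsilon_0$ at a time $t_\delta\le\sigma^{-1}|\log\delta|+C_s'$.*

Applied to $u_{a,c}$, this answers the question in [7]. The instability is orbital and holds in $L^\infty$ as well as in $L^2$. It can be observed in any prescribed region, for example at the core of the wave.

The next theorem replaces the smallness hypothesis of [7] by a nondegeneracy condition.

**Theorem 2 (spectral instability at any amplitude).** *Let $\varphi$ be a nonconstant periodic line wave with minimal period $T$. The lowest eigenvalue of $K=D(M+\varphi)D$ on $T$-periodic functions is negative. If $g(\varphi)=0$, then this eigenvalue is multiple, and there is $n\ge1$ such that*
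$$\hat\varphi_n=0\qquad\text{and}\qquad\sum_{j\ne0,n}\frac{\hat\varphi_j\hat\varphi_{n-j}}{j(n-j)}=0. \tag{4}$$
*In particular, if $\hat\varphi_n\neq0$ for all $n\ge1$, then $g(\varphi)>0$, and Theorem 1 applies to every line wave with tail $\varphi$.*

**Corollary 3.** *We have $g(\varphi)>0$ for the following waves.*

(a) *For any $T,P>0$, every minimizer of $\int_0^T(\frac12\varphi''^2-\frac12\varphi'^2+\frac16\varphi^3)\,dx$ among real $T$-periodic $H^2$ functions with mean zero and $\int_0^T\varphi^2=P$. Such minimizers exist, and $c$ is a Lagrange multiplier.*

(b) *For any transcendental $k>0$, all but countably many waves on the local Stokes branch of even, mean-zero waves with wavenumber $k$.*

Part (a) gives unstable waves of arbitrarily large amplitude. Part (b) includes long waves, for which the KP-II approximation predicts stability.

**Theorem 4 (sharp rate).** *For small $a,c$,*
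$$g(\varphi_{a,c})=\tfrac14k_{a,c}|ac|\,(1+O(|a|)).$$
*This is therefore also a lower bound for $g(u_{a,c})$.*

The last result requires only one tail and no rate of convergence. It covers, for instance, waves joining two different periodic states.

**Theorem 5.** *Let $U$ be a line wave such that $U(\cdot+x_j)\to\varphi$ locally uniformly for some sequence $x_j$, where $\varphi$ is periodic. Let $0<\sigma<g(\varphi)$. Then the last assertion of Theorem 1 holds for $U$, with $d_{\mathcal R'}\ge\varepsilon_0$ on some translate $\mathcal R'$ of $\mathcal R$. Here $\varepsilon_0>0$ is independent of $s$ and $\delta$.*

I do not know whether any nonconstant periodic wave has $g(\varphi)=0$. Theorem 2 gives necessary conditions for such an exception.

## 2. Preliminaries

### The Cauchy problem

Write $u=U+v$, and let $A^0$ be the Fourier multiplier on $X$ with symbol $i\omega(\xi,\eta)$. It generates a unitary group on every $H^s(X)$. By a solution of (1) we mean a solution $v\in C_tH^3$, in Duhamel form, of
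$$\partial_tv=A^0v+\partial_x\big(Uv+\tfrac12v^2\big). \tag{5}$$

We use the standard local theory given by the energy method (cf. [8]); the term $\partial_x(Uv)$ only adds a linear term to the energy estimates. For integers $s\ge3$, real $H^s$ data give a unique local $H^s$ solution. It continues as long as its $H^3$ norm stays bounded, and
$$\tfrac{d}{dt}\|v\|_{H^s}\le C_s(1+\|v\|_{H^3})\|v\|_{H^s}. \tag{6}$$

### The resolvent

The operator $\partial_x(U\cdot)-\frac12U'$ is skew-symmetric and has relative bound zero with respect to $\omega(D,\eta)$. By the Kato–Rellich theorem, $g(U)\le\frac12\|U'\|_\infty<\infty$.

For $\operatorname{Re}\lambda>0$, let $G(\lambda,\eta)$ be the multiplier in $x$ with symbol $i\xi/(\lambda-i\omega(\xi,\eta))$, extended by $0$ at $\xi=0$. Consider a sector
$$\Sigma=\{\lambda:\operatorname{Re}\lambda\ge\sigma_1,\ |\operatorname{Im}\lambda|\le C_1\operatorname{Re}\lambda\},\qquad\sigma_1>0.$$
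On $\Sigma$ we have $|\lambda-i\omega|\gtrsim1+|\lambda|+|\omega|$. Since $\xi^5$ and $\eta^2/\xi$ have the same sign,
$$\Big|\frac{i\xi}{\lambda-i\omega}\Big|\lesssim\frac{|\xi|}{1+|\lambda|+|\xi|^5+\eta^2/|\xi|}. \tag{7}$$
Even after multiplication by $1+|\xi|$, this bound is uniformly small for $|\xi|$ small or large. Hence $G:H^j\to H^{j+1}$ has the following properties:

- it is holomorphic in $\lambda$;
- it is norm continuous in $(\lambda,\eta)$, including at $\eta=0$;
- it tends to $0$ as $|\lambda|+|\eta|\to\infty$ with $\lambda\in\Sigma$.

Put $B_U(\lambda,\eta)=1-G(\lambda,\eta)U$. Then $\lambda-A_\eta=(\lambda-i\omega(D,\eta))B_U$. Since $G$ is smoothing, $\lambda\in\operatorname{spec}A_\eta$ if and only if $B_U$ is not invertible on $L^2$. For $\eta\ne0$, the operator in (2) is likewise $B_U$ followed by an isomorphism $H^6\to L^2$. So our notion of unstable spectrum agrees with that of [7].

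Where $B_U$ is invertible, set $R=B_U^{-1}G$. Then
$$(\lambda-A_\eta)Rf=\partial_xf\quad(f\in H^1),\qquad R=G+GUR,\qquad B_U^{-1}=1+RU. \tag{8}$$

**Lemma 6.** *Suppose $\sigma_1>g(U)$. Through the Fourier transform in $y$, the family $R(\lambda,\eta)$ defines an operator $R(\lambda)$ on $H^s(X)$ for each integer $s\geq0$. This operator is uniformly bounded and strongly continuous for $\lambda\in\Sigma$.*

*Proof.* The inverse $B_U^{-1}$ is uniformly bounded on $L^2$ for $(\lambda,\eta)\in\Sigma\times\mathbb R$. This follows from continuity on compact sets and from a Neumann series elsewhere. The identity $R=G+GUR$ then gives uniform bounds and continuity on each $H^j(\mathbb R)$, by induction on $j$. Plancherel's theorem in $y$ and dominated convergence finish the proof. ∎

Thus, in a sector, the resolvent absorbs the derivative in the nonlinearity.

### Bloch waves

Let $L^2_\gamma$ be the space of locally square integrable functions with $f(x+T)=e^{i\gamma T}f(x)$. We identify it with $\ell^2(\gamma+k\mathbb Z)$.

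For periodic $\varphi$, the operator $B_\varphi$ is the direct integral of its fibres $B_\varphi^\gamma$ on $L^2_\gamma$, $0\le\gamma\le k$. By (7), each fibre is the identity minus a compact operator, and the fibres are norm continuous in $(\lambda,\eta,\gamma)$. Thus $B_\varphi$ is singular exactly when some fibre has a kernel. For $\eta\ne0$, this kernel consists of the solutions in $L^2_\gamma$ of (2) with $U=\varphi$.

The fibres are invertible for large real $\lambda$. The analytic Fredholm theorem therefore gives:

**(D)** *For fixed real $\gamma$ and $\eta$, the set of $\lambda$ at which $B^\gamma_\varphi$ is singular is discrete in $\{\operatorname{Re}\lambda>0\}$.*

We shall also use an elementary fact. The roots of a monic polynomial whose coefficients are analytic in real parameters are analytic, with constant multiplicities, on the open set where the number of distinct roots is maximal.

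**Lemma 7.** *Let $0<\sigma<g(\varphi)$. There are an open rectangle $\Theta\subset(0,k)\times(0,\infty)$ and an analytic function $\lambda(\theta)$ of $\theta=(\gamma,\eta)\in\Theta$ such that $\operatorname{Re}\lambda>\sigma$, $\partial_\gamma\lambda\ne0$, and (2) with $U=\varphi$, $\lambda=\lambda(\theta)$ has a nonzero solution in $L^2_\gamma$.*

*Proof.* Take a singular triple $(\lambda_0,\gamma_0,\eta_0)$ with $\operatorname{Re}\lambda_0>\sigma$. The singularity persists near $\lambda_0$ under small changes of $(\gamma,\eta)$. Indeed, by (D) the inverses stay bounded on a small circle about $\lambda_0$. If they were holomorphic inside it along a sequence of parameters tending to $(\gamma_0,\eta_0)$, the maximum principle would bound them at $\lambda_0$. The limit operator would then be invertible.

We may therefore assume $\gamma_0\in(0,k)$ and $\eta_0>0$. Let $\mathcal M(\lambda,\eta)$ be the $6\times6$ monodromy matrix of (2). The singular values of $\lambda$ are the zeros of $\det(\mathcal M-e^{i\gamma T})$. Weierstrass preparation and the fact above give an analytic zero $\lambda(\theta)$ on a nearby rectangle.

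For fixed $(\lambda,\eta)$ there are at most six Floquet multipliers, so $\partial_\gamma\lambda\not\equiv0$. Shrink the rectangle so that $\partial_\gamma\lambda$ does not vanish. ∎

Suppose $U$ has tail $\varphi$. Shift one of these Bloch waves by $\tau_+$ and cut it off smoothly to the intervals $[j,2j]$. After normalization, this gives approximate null vectors for (2), as in [7]. Hence $g(U)\ge g(\varphi)$.

## 3. Proofs of Theorems 1 and 5

### A localized linear solution

**Lemma 8.** *Let $U$ have tail $\varphi$, let $0<\sigma<g(U)$, and let $I$ be an open interval. There are a circle $\Gamma_0\subset\{\operatorname{Re}\zeta>\sigma\}$, a nondegenerate compact interval $J\subset(0,\infty)$, and a map $F$, continuous from $\Gamma_0\times J$ into every $H^s(\mathbb R)$, such that*
$$z(t,\eta)=\frac1{2\pi i}\oint_{\Gamma_0}e^{\zeta t}F(\zeta,\eta)\,d\zeta$$
*solves $\partial_tz=A_\eta z$, and $z(0,\eta)\not\equiv0$ on $I$, for every $\eta\in J$.*

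*Proof.* **Case 1: $g(U)>g(\varphi)$.**

We first show that $B_U$ is Fredholm for $\operatorname{Re}\lambda>g(\varphi)$. Take a smooth partition of unity $\chi_++\chi_-=1$ with $\chi_\pm=1$ near $\pm\infty$. The operators $B_\pm=B_{\varphi(\cdot+\tau_\pm)}$ are invertible.

The symbol of $G$ is continuous and vanishes at infinity, so $G$ is a norm limit of convolutions with $C_c^\infty$ kernels. Hence $[G,\chi_\pm]$ and $G\chi_\pm(U-\varphi(\cdot+\tau_\pm))$ are compact. It follows that $\sum\chi_\pm B_\pm^{-1}$ and $\sum B_\pm^{-1}\chi_\pm$ are right and left inverses of $B_U$ modulo compact operators.

Choose $\eta_0\ge0$ and $\lambda_0\in\operatorname{spec}A_{\eta_0}$ with $\operatorname{Re}\lambda_0>\max(\sigma,g(\varphi))$. By the analytic Fredholm theorem and (8), $R(\cdot,\eta_0)$ has a pole at $\lambda_0$, of some order $l\geq1$. Let $R_{-l}$ be its leading coefficient, and choose $h\in C_c^\infty$ with $\psi=R_{-l}h\ne0$. Since $B_UR=G$, we have $B_U(\lambda_0,\eta_0)\psi=0$. So $\psi$ solves the ODE (2) and cannot vanish identically on $I$.

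Let $\Gamma_0$ be a small circle about $\lambda_0$. For $\eta$ near $\eta_0$, put
$$F(\zeta,\eta)=(\zeta-\lambda_0)^{l-1}R(\zeta,\eta)h.$$
By (8), $(\zeta-A_\eta)F$ is a polynomial in $\zeta$, so $\partial_tz=A_\eta z$. Also $z(0,\eta_0)=\psi$. Any interval $J\subset(0,\infty)$ close enough to $\eta_0$ has the required property.

**Case 2: $g(U)=g(\varphi)$.**

Take $\Theta$ and $\lambda(\theta)$ from Lemma 7. We shall shrink $\Theta$ finitely many times. Write (2), with $\lambda=\lambda(\theta)$, as a first-order system for $Y=(\psi,\dots,\psi^{(5)})$. Its coefficients extend holomorphically in $\theta$. For $U=\varphi$, it has a fundamental matrix $Q(x,\theta)e^{xN(\theta)}$, with $Q$ periodic in $x$ and with $Q,N$ locally holomorphic in $\theta$.

*Solutions on the half-lines.* The system for $U$ has fundamental matrices
$$P_\pm(x,\theta)e^{xN(\theta)}\qquad(\pm x\ge0),$$
with $P_\pm$ bounded and holomorphic in $\theta$. This is the conjugation lemma of [11], whose proof we recall.

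On $x\geq0$, the substitution $Y=Q(x+\tau_+)\tilde Y$ gives $\tilde Y'=(N+E)\tilde Y$ with $|E|\le Ce^{-\kappa x}$, after decreasing $\kappa$. The matrix $(1+\Xi)e^{xN}$ solves this system if $\Xi'=[N,\Xi]+E(1+\Xi)$. Choose $\kappa'\in(0,\kappa)$ so that, locally in $\theta$, the operator $\operatorname{ad}N$ has no eigenvalue with real part $-\kappa'$. Let $\Pi_<$ and $\Pi_>$ be its spectral projections to the left and right of that line. For large $x_0$, the equation
$$\Xi(x)=\int_{x_0}^xe^{(x-x')\operatorname{ad}N}\Pi_<\big(E(1+\Xi)\big)dx'-\int_x^\infty e^{(x-x')\operatorname{ad}N}\Pi_>\big(E(1+\Xi)\big)dx'$$
is a contraction in the norm $\sup_{x\ge x_0}e^{\kappa'x}|\Xi|$, and it depends holomorphically on $\theta$. Extend the solution to $[0,x_0]$ by the ODE. The other half-line is treated in the same way. By Cauchy's estimates, all $\theta$-derivatives of $P_\pm$ are bounded on a smaller rectangle.

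*A family of generalized eigenfunctions.* Shrink $\Theta$ so that the distinct eigenvalues $\nu_j(\theta)$ of $N$ and their spectral projections $\Pi_j$ are analytic. Shrink it again so that each $\operatorname{Re}\nu_j$ vanishes either identically or nowhere. By Lemma 7, at least one $\nu_j$ is purely imaginary.

Every purely imaginary $\nu_j$ satisfies $\partial_\gamma\nu_j\not\equiv0$. Otherwise, for fixed $\eta$, one fixed Bloch fibre would be singular along the nonconstant curve $\gamma\mapsto\lambda(\gamma,\eta)$, contradicting (D). We may thus assume $\partial_\gamma\nu_j\ne0$ on $\Theta$ for all such $j$.

The two subspaces
$$P_\pm(0,\theta)\bigoplus_{\pm\operatorname{Re}\nu_j\le0}\operatorname{Ran}\Pi_j\subset\mathbb C^6$$
have dimensions adding up to at least $7$, so their intersection is nontrivial. On a smaller rectangle the intersection has constant dimension and a smooth nonvanishing section. Using this section as initial data at $x=0$ gives nonzero solutions $\psi(x,\theta)$ of (2).

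On $\pm x\ge0$, the function $\psi$ is a finite sum of terms
$$e^{\nu_j(\theta)x}\,b(x,\theta),\qquad \pm\operatorname{Re}\nu_j\le0,\qquad|\partial_\theta^\alpha b|\le C_\alpha(1+|x|)^5 .$$
By the ODE, the same holds for each of its $x$-derivatives.

*A wave packet.* Shrink $\Theta$ so that $\lambda(\overline\Theta)$ lies inside a circle $\Gamma_0\subset\{\operatorname{Re}\zeta>\sigma\}$. For a smooth function $\chi(\gamma)$ with compact support in the $\gamma$-interval of $\Theta$, set
$$F(\zeta,\eta)=\int\frac{\chi(\gamma)\,\psi(\cdot,\gamma,\eta)}{\zeta-\lambda(\gamma,\eta)}\,d\gamma .$$
Terms with $\operatorname{Re}\nu_j\ne0$ decay exponentially in $x$. Terms with imaginary $\nu_j$ decay faster than any power, by repeated integration by parts in $\gamma$. These bounds are locally uniform in $(\zeta,\eta)$, so $F$ is continuous into every $H^s$.

Cauchy's formula gives $z=\int\chi\, e^{\lambda t}\psi\,d\gamma$. Hence $\partial_t\partial_xz=\partial_x^2(M+U)z-\eta^2z$. Taking the Fourier transform and dividing by $i\xi$ shows that $z$ lies in the domain of $A_\eta$ and that $\partial_tz=A_\eta z$.

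Finally, fix $(\gamma_1,\eta_1)\in\Theta$. The solution $\psi(\cdot,\gamma_1,\eta_1)$ does not vanish identically on $I$. Take $\chi$ close to a Dirac mass at $\gamma_1$, and let $J$ be a small interval about $\eta_1$. ∎

### Proof of Theorem 1

We use an expansion of Grenier's type [2]. As in Lyapunov's first method and in [3], we sum the whole series.

Increasing $\sigma$ if necessary, we may assume $2\sigma>g(U)$. Apply Lemma 8. On $\mathbb R^2$, put
$$v_1(t)=2\operatorname{Re}\int_Je^{i\eta y}z(t,\eta)\,d\eta .$$
On a cylinder with $\ell\ge2\pi/|J|$, choose $\eta\in J\cap(2\pi/\ell)\mathbb Z$ and put $v_1=2\operatorname{Re}(e^{i\eta y}z(t,\eta))$. In both cases $v_1$ solves the linearization of (5).

The function $v_1(0)$ is analytic in $y$, has its $y$-frequencies in $J\cup(-J)$, and does not vanish identically for $x\in I$. If it were independent of $y$ on $\mathcal R$, it would be independent of $y$ throughout the strip $x\in I$, and hence zero there. Therefore $d_{\mathcal R}(v_1(0))>0$.

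Let $\Gamma$ be the union of $\Gamma_0$ and its complex conjugate. We can write
$$v_1(t)=\int_\Gamma e^{\zeta t}V_1(\zeta)\,|d\zeta|,\qquad V_1(\bar\zeta)=\overline{V_1(\zeta)},$$
where $V_1$ is bounded and measurable with values in every $H^s(X)$.

All sums of two or more points of $\Gamma$ lie in a single sector $\Sigma$ with $\sigma_1=2\sigma>g(U)$. For $j\ge2$ we may therefore define
$$V_j(\zeta_1,\dots,\zeta_j)=\tfrac12R(\zeta_1+\dots+\zeta_j)\sum_{l=1}^{j-1}V_l(\zeta_1,\dots,\zeta_l)\,V_{j-l}(\zeta_{l+1},\dots,\zeta_j)$$
and
$$v_j(t)=\int_{\Gamma^j}e^{(\zeta_1+\dots+\zeta_j)t}\,V_j\,|d\zeta_1|\cdots|d\zeta_j| .$$
Each $v_j$ is real, because $R(\bar\zeta)\bar f=\overline{R(\zeta)f}$. By (8),
$$\partial_tv_j=A^0v_j+\partial_x\Big(Uv_j+\tfrac12\sum_{l=1}^{j-1}v_lv_{j-l}\Big). \tag{9}$$

For integers $s\ge2$, the space $H^s(X)$ is an algebra. By Lemma 6, the numbers $a_j=\sup\|V_j\|_{H^s}$ satisfy $a_j\le C\sum_{l=1}^{j-1}a_la_{j-l}$, with $C$ independent of $j$. Comparison with the Catalan numbers gives $a_j\le(4C)^{j-1}a_1^j$. Hence there are constants $\rho_s$ such that
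$$\|v_j(t)\|_{H^s}\le(\rho_se^{\sigma t})^j\qquad(t\le0,\ j\geq1).$$

For $0<\varepsilon\le1/(2\rho_4)$, the series $v=\sum_{j\ge1}\varepsilon^jv_j$ converges in $H^4$, uniformly for $t\le0$. Summing the Duhamel forms of (9) shows that $v$ solves (5).

For any $s$, the series converges in $H^s$ and is $O(e^{\sigma t})$ once $\varepsilon\rho_se^{\sigma t}\le\frac12$. Estimate (6) extends this bound over the remaining compact time interval. Finally,
$$d_{\mathcal R}(U+v(0))\ge\varepsilon\, d_{\mathcal R}(v_1(0))-C\varepsilon^2>0$$
for small $\varepsilon$. The last assertion of the theorem follows by starting this solution at a time $-t_\delta$ with $C_se^{-\sigma t_\delta}\le\delta$. ∎

### Proof of Theorem 5

Let $\varphi+v$ be the solution given by Theorem 1 for $\varphi$. Fix $s$, $\delta$ and the corresponding $t_\delta$. Put $U_j=U(\cdot+x_j)$. The derivatives of $U_j$ are uniformly bounded, so they converge locally uniformly to those of $\varphi$.

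Let $U_j+v+w_j$ be the solution of (1) with $w_j(-t_\delta)=0$. Then
$$\partial_tw_j=A^0w_j+\partial_x\big((U_j+v)w_j+\tfrac12w_j^2\big)+f_j,\qquad f_j=\partial_x\big((U_j-\varphi)v\big).$$
By dominated convergence, $f_j\to0$ in $L^1([-t_\delta,0];H^3)$. The energy estimate gives
$$\tfrac d{dt}\|w_j\|_{H^3}\le C(1+\|w_j\|_{H^3})\|w_j\|_{H^3}+\|f_j\|_{H^3},$$
with $C$ independent of $j$. By Gronwall's inequality and continuation, $w_j$ exists up to $t=0$ for large $j$, and $w_j(0)\to0$ in $H^3$. Translating back by $x_j$ proves the theorem, with $\varepsilon_0=\frac12d_{\mathcal R}(v(0))$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

We show that stability forces a curve of double Bloch eigenvalues. We then continue this curve analytically to high frequency, where the two modes are coupled to leading order by a single Fourier coefficient of $\varphi$. Step 2 extends the simple-eigenvalue argument of [7, 13]. The idea of studying a complex Bloch variety at infinity comes from the theory of periodic Schrödinger operators [10].

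**Step 1: a negative eigenvalue.** Put $L=M+\varphi$. Differentiating the profile equation twice gives $L\varphi''=-\varphi'^2$. Hence
$$\langle K\varphi',\varphi'\rangle=-\int_0^T\varphi'^2\varphi''\,dx=0,\qquad K\varphi'=(\varphi'^2)'\not\equiv0 .$$
A nonnegative self-adjoint operator annihilates every vector in its domain on which its quadratic form vanishes. So $K$ has a negative eigenvalue.

From now on, assume $g(\varphi)=0$.

**Step 2: double eigenvalues.** For real $\Omega$ and $\gamma$, let $\mu(\Omega,\gamma)$ be the lowest eigenvalue of the self-adjoint operator $K-\Omega D$ on $L^2_\gamma$. It is a continuous function. Testing with $e^{i(\gamma\pm k)x}$ gives
$$\mu(\Omega,\gamma)\le C-\tfrac k2|\Omega|\qquad(|\gamma|\le k/2).$$
Testing with a real ground state $f$ of $K$, for which $\langle Df,f\rangle=0$, gives $\mu(\Omega,0)\le\mu(0,0)<0$. Thus, for every small real $\gamma$, the function $\mu(\cdot,\gamma)$ attains a negative maximum at some point $\Omega_\gamma$. We take $\Omega_0=0$.

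If $(K-\Omega D+q)f=0$ with $q\ne0$, then $\psi=Df$ solves
$$D^2L\psi-\Omega D\psi+q\psi=0, \tag{10}$$
and the map $f\mapsto Df$ is injective on such solutions. Equation (10) is (2) with $U=\varphi$, $\lambda=i\Omega$ and $\eta^2=q$.

Suppose the eigenvalue $\mu(\Omega_\gamma,\gamma)$ were simple. It would extend to an eigenvalue that is holomorphic in $\Omega$, real on the real axis, and has a critical point at $\Omega_\gamma$. Such a function takes real values at points with $\operatorname{Im}\Omega<0$ arbitrarily close to $\Omega_\gamma$. At such a point $q=-\mu>0$ and $\operatorname{Re}(i\Omega)>0$, contradicting $g(\varphi)=0$. So the eigenvalue is multiple for every small real $\gamma$, including $\gamma=0$.

Define
$$Z=\{(\gamma,\Omega,q)\in(\mathbb C/k\mathbb Z)\times\mathbb C^2:\ \text{(10) has two independent solutions in }L^2_\gamma\}.$$
This is a complex analytic set: it is defined by the $5\times5$ minors of $\mathcal M-e^{i\gamma T}$, where $\mathcal M$ is the monodromy matrix of (10).

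We have shown that $\gamma$ takes uncountably many values on $Z$. Since $Z$ has only countably many irreducible components, $\gamma$ is nonconstant on one of them, say $Z_1$. By the open mapping theorem, $\gamma|_{Z_1}$ is an open map. In particular, the points with $\operatorname{Im}\gamma\ne0$ are dense in $Z_1$.

**Step 3: reduction to two modes.** Take a point of $Z_1$ with $\operatorname{Im}\gamma\ne0$. On $\ell^2(\gamma+k\mathbb Z)$, equation (10) reads $(d(D)+\varphi)\psi=0$, where
$$d(\xi)=p(\xi)/\xi^2,\qquad p(\xi)=\xi^6-\xi^4-c\xi^2-\Omega\xi+q .$$
Multiplication by $\varphi$ has norm $W=\|\varphi\|_\infty$ on this sequence space.

At least two sites of $\gamma+k\mathbb Z$ satisfy $|d|\le2W$. Otherwise some nonzero solution would have zero coefficient at every such site, and then
$$2W\|\psi\|\le\|d(D)\psi\|=\|\varphi\psi\|\le W\|\psi\|.$$
Call two such sites $\xi_1=\xi$ and $\xi_2=\xi+nk$, with $n\ge1$. Put
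$$r=|\xi_1|+|\xi_2|\geq k,\qquad\alpha_i=d(\xi_i).$$
In what follows, constants depend on $k,c,W$ but not on $n$. Solving the equations $p(\xi_i)=\alpha_i\xi_i^2$ for $\Omega$ and $q$ gives
$$|\Omega|+|q|\le Cr^7. \tag{11}$$

For fixed $n$, the same equations show that $(\xi,\alpha_1,\alpha_2)$ may be used as holomorphic coordinates in place of $(\xi,\Omega,q)$ when $\xi\notin\mathbb R$. Let these coordinates range over
$$\xi\in\mathcal O_n=\{\xi\notin\mathbb R:\ r>C_0(1+|\operatorname{Im}\xi|)\},\qquad|\alpha_i|<4W,$$
where $C_0$ is a large constant.

For any third site $\zeta\in\xi+k\mathbb Z$, the second divided difference of $p$ gives
$$\frac{p(\zeta)}{(\zeta-\xi_1)(\zeta-\xi_2)}+\frac{\alpha_1\xi_1^2}{(\xi_1-\zeta)(\xi_1-\xi_2)}+\frac{\alpha_2\xi_2^2}{(\xi_2-\zeta)(\xi_2-\xi_1)}=h_4-h_2-c. \tag{12}$$
Here $h_j$ is the complete homogeneous symmetric polynomial of degree $j$ in $\xi_1,\xi_2,\zeta$. By the Hermite–Genocchi formula, $h_4$ is $15$ times the average of $(t_1\xi_1+t_2\xi_2+t_3\zeta)^4$ over the standard simplex. So $h_4>0$ on $\mathbb R^3\setminus\{0\}$.

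All three sites have imaginary part $\operatorname{Im}\xi$, and $|\operatorname{Im}\xi|<r/C_0$. By homogeneity and continuity, $|h_4|\gtrsim(r+|\zeta|)^4$ when $C_0$ is large. The second and third terms in (12) are $O(r^2)$, since distinct sites are at least $k$ apart. For large $C_0$ it follows that $|p(\zeta)|\gtrsim(r+|\zeta|)^4$. Therefore
$$|d(\zeta)|\gtrsim r^2\qquad(\zeta\ne\xi_1,\xi_2). \tag{13}$$

Let $\Pi$ be the projection onto the sites $\xi_1,\xi_2$, and let $\Pi'=1-\Pi$. By (13), the operator $\Pi'(d(D)+\varphi)\Pi'$ is invertible on $\operatorname{Ran}\Pi'$. The kernel of $d(D)+\varphi$ is therefore isomorphic to the kernel of the Schur complement
$$S=\begin{pmatrix}\alpha_1+\hat\varphi_0&\hat\varphi_{-n}\\ \hat\varphi_n&\alpha_2+\hat\varphi_0\end{pmatrix}+\mathcal E,\qquad \mathcal E=-\Pi\varphi\Pi'\big(\Pi'(d(D)+\varphi)\Pi'\big)^{-1}\Pi'\varphi\Pi .$$
The matrix $\mathcal E$ is holomorphic in $(\xi,\alpha)$ and is $O(r^{-2})$. At points of $Z$ the kernel is two-dimensional, so $S=0$.

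**Step 4: if the chosen point has $\xi\in\mathcal O_n$, then (4) holds.** The equations $S_{11}=S_{22}=0$ read
$$\alpha_i=-\hat\varphi_0-\mathcal E_{ii}(\xi,\alpha),\qquad i=1,2.$$
For large $C_0$, Cauchy's estimates show that the right side is a contraction of the bidisc $|\alpha_i|\le3W$. Its unique fixed point $\alpha(\xi)$ is holomorphic on $\mathcal O_n$. Put $\Phi(\xi)=S_{21}(\xi,\alpha(\xi))$.

All points of $Z_1$ near the chosen one satisfy $\alpha=\alpha(\xi)$ and $\Phi(\xi)=0$. Their $\xi$-coordinates fill an open set. Hence $\Phi$ vanishes on the component of $\mathcal O_n$ containing the chosen $\xi$. Since $r$ is convex along horizontal lines, this component contains a horizontal half-line. On that half-line,
$$0=\Phi(\xi)=\hat\varphi_n-\sum_{j\ne0,n}\frac{\hat\varphi_{n-j}\hat\varphi_j}{d(\xi+jk)}+O(r^{-4}).$$
Letting $|\xi|\to\infty$ and using (13), we get $\hat\varphi_n=0$.

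By (12), for each fixed $j\neq0,n$,
$$\frac{\xi^2}{d(\xi+jk)}\longrightarrow\frac1{15k^2j(j-n)}.$$
By (13), these quotients are uniformly bounded. Multiplying the identity for $\Phi$ by $\xi^2$ and applying dominated convergence gives the second equality in (4).

**Step 5: some point of $Z_1$ has $\xi\in\mathcal O_n$.** Suppose not. By (11) and density,
$$|\Omega|+|q|\le C(1+|\operatorname{Im}\gamma|)^7\quad\text{on }Z_1 .$$
Then $\gamma:Z_1\to\mathbb C/k\mathbb Z$ is proper. Its fibres are compact analytic subsets of $\mathbb C^2$, hence finite. So it is a finite branched covering.

The elementary symmetric functions of the values of $\Omega$ on a fibre are entire, $k$-periodic functions of $\gamma$ with polynomial growth. They are therefore constant. The same holds for $q$. Thus $(\Omega,q)$ takes only finitely many values on $Z_1$.

Each such value admits at most six multipliers $e^{i\gamma T}$. So $\gamma$ takes finitely many values on $Z_1$, contradicting openness. This proves Theorem 2. ∎

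### Proof of Corollary 3

(a) On the constraint set, both $\int\varphi'^2$ and $|\int\varphi^3|$ are at most $C\|\varphi''\|_{L^2}$. Minimizers therefore exist by the direct method. By the Euler–Lagrange equation they are line waves, and the constraints make them nonconstant.

Let $\varphi$ be a minimizer, and put $b_n=|\hat\varphi_n|$. The function $-\sum b_ne^{inkx}$ satisfies the same constraints. It has the same quadratic energy and no larger cubic energy, so it is also a minimizer. Its Euler–Lagrange equation, with some multiplier $c'$, gives
$$\big((nk)^4-(nk)^2-c'\big)b_n=\tfrac12\sum_jb_jb_{n-j}\qquad(n\ne0).$$
All terms on the right are nonnegative. Hence the symmetric set $\{0\}\cup\{n:b_n>0\}$ is closed under addition, and so equals $n_0\mathbb Z$ for some $n_0\ge1$. Relative to its minimal period $T/n_0$, the wave $\varphi$ has no vanishing harmonic. Theorem 2 applies.

(b) For transcendental $k$, the numbers
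$$\Delta_n=m(nk)-m(k)=k^2(n^2-1)\big(k^2(n^2+1)-1\big),\qquad n\ge2,$$
are nonzero. Lyapunov–Schmidt reduction then gives the analytic Stokes branch $(\varphi^\varepsilon,c^\varepsilon)$ with $\hat\varphi_1^\varepsilon=-\varepsilon$ and $c^0=k^4-k^2$.

By induction, the coefficient of $\varepsilon^n$ in $\varphi^\varepsilon$ is a trigonometric polynomial of degree at most $n$. Thus $\hat\varphi^\varepsilon_n=-\beta_n\varepsilon^n+O(\varepsilon^{n+1})$, where
$$\beta_1=1,\qquad\Delta_n\beta_n=\tfrac12\sum_{j=1}^{n-1}\beta_j\beta_{n-j}.$$
Each $\beta_n$ is a rational function of $k$ with rational coefficients, and it is positive at $k=1$. So it is nonzero at every transcendental $k$. Each analytic function $\varepsilon\mapsto\hat\varphi_n^\varepsilon$ therefore has at most countably many zeros. Outside the union of these zero sets, Theorem 2 applies. ∎

## 5. Proof of Theorem 4

**Upper bound.** We show that every periodic line wave satisfies
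$$g(\varphi)\le\frac k2\sum_{n\ge1}n|\hat\varphi_n|. \tag{14}$$
By Lemma 7, it suffices to consider an eigenfunction $\psi=\sum\psi_\xi e^{i\xi x}\in L^2_\gamma$ with $\gamma\in(0,k)$. Put $f_\xi=|\xi|^{-1/2}\psi_\xi$. Then
$$\lambda f=i\omega f+i\operatorname{sgn}(\xi)Hf,\qquad H_{\xi\xi'}=|\xi\xi'|^{1/2}\hat\varphi_{(\xi-\xi')/k},$$
and $H$ is Hermitian.

Split $f=f_++f_-$ according to the sign of $\xi$, and let $H_{+-}$ be the block of $H$ from negative to positive frequencies. Taking the real part of the inner product with $f$ gives
$$\operatorname{Re}\lambda\,\|f\|^2\le2|\langle Hf_-,f_+\rangle|\le\|H_{+-}\|\,\|f\|^2 .$$
The block $H_{+-}$ is a sum over $n\ge1$ of weighted shifts from $\xi'<0$ to $\xi=\xi'+nk>0$. For these pairs, $|\xi\xi'|^{1/2}\le nk/2$. This proves (14). By (3),
$$g(\varphi_{a,c})\le\tfrac14k|ac|+O(a^2|c|).$$

**Lower bound.** We use the subharmonic resonance familiar from KP-I [4]. Take $\gamma=k/2$ and $\eta^2=-\frac14k^2m(k/2)$, which is close to $3/64$. Then $\omega(\pm k/2,\eta)=0$, while $|\omega(\xi,\eta)|\gtrsim|\xi|^5$ at all other sites of $k/2+k\mathbb Z$.

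On $L^2_{k/2}$, the operator $\partial_x(\varphi_{a,c}\,\cdot)$ is a relatively bounded perturbation of $i\omega(D,\eta)$ of size $O(|ac|)$. By first-order perturbation theory and (3), the double eigenvalue $0$ splits into the eigenvalues of a matrix
$$\frac{kac}4\begin{pmatrix}0&i\\-i&0\end{pmatrix}+O(a^2|c|).$$
The leading matrix is Hermitian, with eigenvalues $\pm\frac14k|ac|$. Hence
$$g(\varphi_{a,c})\ge\tfrac14k|ac|-O(a^2|c|).\qquad∎$$
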